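\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Navier-Stokes equations in the critical Lebesgue spaces]
{A short proof of interior and boundary regularity for Navier-Stokes flows bounded in $L_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dong and Wang: a Leray-Hopf weak solution of the
Navier-Stokes equations in $\R^d$ or $\R^d_+$ which is bounded in $L_d$ belongs to $L_{d+2}$ in
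space-time, is regular up to the boundary, and tends to zero as $t\to\infty$. The pressure does not
enter the argument, so nothing is assumed about it. We use neither the local energy inequality nor a
local $\epsilon$-regularity criterion, and we prove the backward uniqueness result that we need.
\end{abstract}
\maketitle

\section{Introduction}

Let $\W$ be the whole space $\R^d$ or the half space $\R^d_+=\{x_d>0\}$, where $d\ge3$. We consider
the Navier-Stokes equations
\begin{equation}\label{NS1}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }(0,T)\times\W,
\end{equation}
together with the conditions
\begin{equation}\label{NS2}
u(0,\cdot)=a,\qquad u=0\ \text{ on }(0,T)\times\partial\W .
\end{equation}
The equations are invariant under the scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto r\,u(t_0+r^2t,x_0+rx).
\end{equation}
By the Ladyzhenskaya-Prodi-Serrin criterion, a Leray-Hopf weak solution is regular if it lies in
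$L^t_sL^x_m$ with $2/s+d/m\le1$ and $m>d$. Our subject is the endpoint condition
\begin{equation}\label{Ld}
\norm{u}_{L^t_\infty L^x_d((0,T)\times\W)}\le K .
\end{equation}
This norm is scale invariant and need not become small on small cylinders, so perturbation
arguments do not suffice.

Escauriaza, Seregin, and \v{S}ver\'ak \cite{ESS} proved that \eqref{Ld} implies regularity in
$\R^3$. They combined a blow-up procedure, local $\epsilon$-regularity for suitable weak solutions,
and backward uniqueness for the heat operator in a half space. For $\R^3_+$, see Seregin \cite{Se}
and Barker and Seregin \cite{BS}. Other proofs in $\R^3$ go through minimal blow-up solutions
\cite{KK,GKP} or through quantitative Carleman estimates \cite{Tao}. Higher dimensions were taken up
by Dong and Du \cite{DD}. Dong and Wang \cite{DW} pointed out a gap in that paper and proved the
following result, which also covers the half space.

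\begin{theorem}[Dong and Wang]\label{thmDW}
Let $d\ge4$ and $T\in(0,\infty]$, and let $u$ be a Leray-Hopf weak solution of
\eqref{NS1}-\eqref{NS2} satisfying \eqref{Ld}. If $\W=\R^d_+$, suppose also that the $L_{2-1/d}$
norm of $p$ is at most $K$ on the intersection of $(0,T)\times\W$ with each unit parabolic cylinder.
Then $u\in L_{d+2}((0,T)\times\W)$ and $u$ is regular up to the boundary. If $T=\infty$, then
$\norm{u(t)}_{L_\infty}\to0$ as $t\to\infty$.
\end{theorem}

Most of \cite{DW} is spent on two local $\epsilon$-regularity criteria, an interior one and a
boundary one, each with its own pressure estimates and iteration. Backward uniqueness and spatial
analyticity are then quoted. Palasek \cite{Pa} later gave a quantitative proof for classical
solutions in $\R^d$, which also rests on local energy and pressure estimates. We avoid these tools
and treat both domains by one argument. Our result contains Theorem \ref{thmDW}.

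\begin{theorem}\label{thm_main}
Let $d\ge3$, $\W=\R^d$ or $\R^d_+$, and $T\in(0,\infty]$. Let $u$ be a Leray-Hopf weak solution of
\eqref{NS1}-\eqref{NS2} satisfying \eqref{Ld}. Then $u\in L_{d+2}((0,T)\times\W)$, $u$ is regular up
to the boundary in $(0,T)\times\W$, and
\begin{equation}\label{decay}
\norm{u(t)}_{L_\infty(\W)}\le N(d,K)\,t^{-1/2},\qquad 0<t<T.
\end{equation}
\end{theorem}

For $\W=\R^d$, the bound \eqref{decay} is proved in \cite{Pa} with an explicit constant, whereas ours
is not effective. We refer to the September 2018 version of \cite{DW}. We believe that a later
version already drops the pressure condition from the regularity assertion, and we claim no priority
on that point. The separate local theorem of \cite{DW}, for a half cylinder, is not treated here.

Here is an outline of the proof. It suffices to show that a bounded ancient solution $v$ which is
bounded in $L_d$ must vanish. The \emph{global} energy identity shows that, if $v\not\equiv0$, a fixed
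amount of $\int|v(t)|^d\,dx$ is carried by the set where $|v|\le L/\sqrt{-t}$. If $v$ has almost the
least possible norm, the remainder is too small to form a second ancient solution. This forces the
Type I bound $|v|\le N/\sqrt{-t}$. Zooming out, we obtain a nonzero Type I solution which vanishes at
$t=0$. Since $1/\sqrt{-t}$ is integrable, the region of large vorticity can advance only a finite
distance, and so the vorticity stays bounded in a half space. One Carleman inequality, used with two
explicit weights, then shows that the solution is zero.

Several of these ideas are borrowed. The scheme of zero final data followed by backward uniqueness is
that of \cite{ESS}, and the aim of an a priori bound depending only on $K$ comes from \cite{DD}. For
the link between such bounds and ancient solutions, see \cite{PQS,KNSS,SS}. The use of a minimal
counterexample follows \cite{KK,GKP}. The splitting in Section \ref{sec_energy} is Calder\'on's
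\cite{Ca}. Albritton and Barker \cite{AB} applied this splitting to ancient solutions, and they
introduced zooming out to prove a Liouville theorem in $L_3(\R^3)$. Our barrier is a pointwise
relative of Tao's moving cutoffs \cite{Tao}. Those rely on a bound in $L^t_1L^x_\infty$, which is not
expected for $d\ge4$ (see \cite{Pa}) and is supplied here by minimality. The commutator computation
behind the Carleman inequality is standard. Our first weight is modeled on one in \cite{ESS2} and is
truncated in the spirit of \cite{EKPV}. The two uniqueness statements it yields are known
\cite{ESS,SaS}; the proofs are included because, for bounded functions, they are short.

Section \ref{prelim} collects the classical facts that we quote: estimates for the Stokes semigroup,
the local theory of strong solutions, and interior estimates for the Laplace and heat equations.
Section \ref{sec_energy} contains the energy argument, and Section \ref{sec_typeI} deals with Type I
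solutions. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}.

\section{Preliminaries}\label{prelim}

From now on $\W=\{x_d>-h\}$ with $h\in[0,\infty]$, where $h=\infty$ means $\R^d$. This class of domains
is preserved by \eqref{scaling} when $x_0\in\W$. Functions on $\W$ are extended by zero. We write
$\norm{\cdot}_p$ for the norm of $L_p(\W)$ and $Q(z_0,r)=(t_0-r^2,t_0)\times B(x_0,r)$ for
$z_0=(t_0,x_0)$. We put $(f\otimes g)_{ij}=f_ig_j$ and $(\dv F)_j=\partial_iF_{ij}$. The letter $N$
denotes constants which may change from line to line. Throughout the paper,
\[
q=4d .
\]

\subsection{Leray-Hopf weak solutions}
Let $J_p$ and $J^1_2$ be the closures in $L_p(\W)$ and $W^1_2(\W)$ of the smooth divergence-free fields
with compact support in $\W$. A Leray-Hopf weak solution belongs to $L^t_\infty J_2\cap L^t_2J^1_2$ on
bounded time intervals, is weakly continuous in $L_2$, satisfies \eqref{NS1} against divergence-free
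test fields, attains $a$ in $L_2$, and obeys
$\norm{u(t)}_2^2+2\int_0^t\norm{\nabla u}_2^2\,ds\le\norm{a}_2^2$.

\subsection{The Stokes semigroup}
The Helmholtz projection $P:L_p\to J_p$ is bounded for $1<p<\infty$. The Stokes semigroup $S(t)$
satisfies
\begin{equation}\label{S1}
\norm{\nabla^jS(t)Pf}_m\le Nt^{-\frac j2-\frac d2(\frac1p-\frac1m)}\norm{f}_p,
\qquad j=0,1,\quad 1<p<\infty,\quad p\le m\le\infty;
\end{equation}
see \cite{Uk,BM}. The case $m=\infty$ follows from the others by the Gagliardo-Nirenberg inequality and
the bound $\norm{\nabla^2S(t)Pf}_p\le Nt^{-1}\norm f_p$. By duality,
\begin{equation}\label{S2}
\norm{S(t)P\dv F}_m\le Nt^{-\frac12-\frac d2(\frac1p-\frac1m)}\norm F_p,
\qquad 1<m<\infty,\quad 1\le p\le m .
\end{equation}
If $f\in J_p\cap W^1_p$ vanishes on $\partial\W$, then
$\langle f-S(t)f,\varphi\rangle=\int_0^t\langle\nabla f,\nabla S(s)\varphi\rangle\,ds$ for
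divergence-free test fields $\varphi$. Therefore
\begin{equation}\label{S3}
\norm{f-S(t)f}_p\le Nt^{1/2}\norm{\nabla f}_p .
\end{equation}
We write $B(f,g)(t)=\int_0^tS(t-s)P\dv(f\otimes g)(s)\,ds$.

\subsection{Strong solutions}
By a \emph{strong solution} on an interval $I$ we mean a field $u$ with values in $J_d$ which is bounded
on $I'\times\W$ for every compact $I'\subset I$, has finite scale invariant norm
\[
\cK(u):=\sup_{t\in I}\norm{u(t)}_d,
\]
and satisfies
\begin{equation}\label{mild}
u(t)=S(t-s)u(s)-\int_s^tS(t-\tau)P\dv(u\otimes u)(\tau)\,d\tau,\qquad s<t\text{ in }I.
\end{equation}
For smooth divergence-free $\varphi(t,x)$ with compact spatial support in $\W$, it follows that
\begin{equation}\label{weak}
\langle u,\varphi\rangle\Big|_s^t=\int_s^t\big(\langle u,\partial_\tau\varphi+\Delta\varphi\rangle
+\langle u\otimes u,\nabla\varphi\rangle\big)\,d\tau .
\end{equation}
An \emph{ancient solution} is a strong solution which is bounded on all of $(-\infty,0]\times\W$.

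The following local theory is classical; see \cite{Ka,Gi,Ko,vW}, and \cite{KS} for uniqueness.

\begin{prop}\label{prop_local}
For $a\in J_2\cap L_d$ there are $T_*\in(0,\infty]$ and $\tilde u\in C([0,T_*);J_d)$ with the following
properties. For each $T'<T_*$, $\tilde u$ is a Leray-Hopf weak solution of \eqref{NS1}-\eqref{NS2} in
$L_{d+2}((0,T')\times\W)$, and it is a strong solution on $(0,T']$, smooth up to $\partial\W$. If
$T_*<\infty$, then $\norm{\tilde u(t)}_\infty$ is unbounded as $t\uparrow T_*$. A Leray-Hopf weak solution
$u$ with data $a$ which satisfies \eqref{Ld} equals $\tilde u$ for $t<\min(T,T_*)$.
\end{prop}

The last assertion needs no restriction on $d$. Indeed,
$\norm{u\otimes u}_2\le N\norm u_d\norm{\nabla u}_2$, so $w=u-\tilde u$ satisfies the energy identity. This
gives $\frac{d}{dt}\norm w_2^2\le N\norm{\tilde u}_{d+2}^{d+2}\norm w_2^2$, and hence $w=0$.

We also need the small data theory in $L_q$.

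\begin{lemma}\label{lem_small}
There is $\epsilon_1(d)>0$ such that, if $b\in J_q$ and $\norm b_q\le\epsilon_1$, then the equation
$V=S(t)b-B(V,V)$ has a solution on $[0,1]$ which vanishes on $\partial\W$ for $t>0$ and satisfies
\[
\norm{V(t)}_q+t^{1/2}\norm{\nabla V(t)}_q+t^{1/8}\norm{V(t)}_\infty+t^{5/8}\norm{\nabla V(t)}_\infty
\le N(d)\norm b_q .
\]
It is unique in $L_\infty(0,t_0;L_q)$ for each $t_0\le1$. On $[1/2,1]\times\W$ it has a modulus of continuity
depending only on $d$.
\end{lemma}

\begin{proof}
Let $X=\sup_t(\norm V_q+t^{1/2}\norm{\nabla V}_q)$, so that
$\norm{V\cdot\nabla V(s)}_{q/2}\le s^{-1/2}X^2$. Apply \eqref{S1} with $p=q/2$ and $m=q,\infty$. The powers of
$t-s$ that arise are $-1/8$, $-5/8$, $-1/4$, and $-3/4$, all integrable. The contraction principle in the norm
$X$ therefore gives existence, and the four bounds follow. Uniqueness follows from \eqref{S2} and Gronwall's
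inequality. Finally, \eqref{S2} and \eqref{S3} give $\norm{V(t)-V(s)}_q\le N(t-s)^{3/8}$ for $1/2\le s<t\le1$.
Interpolation with the bound on $\norm{\nabla V}_\infty$ gives the modulus of continuity.
\end{proof}

Since $\norm f_q\le\norm f_d^{1/4}\norm f_\infty^{3/4}$, rescaling yields the following.

\begin{corollary}\label{cor_small}
There is $\eta=\eta(d,K)>0$ with this property. If $u$ is a strong solution on $I$ with $\cK(u)\le K$, and
$r\norm{u(s)}_\infty\le\eta$ for some $s\in I$ and $r>0$, then
\[
r|u|+r^2|\nabla u|\le1\quad\text{on }\big(I\cap[s+r^2/2,s+r^2]\big)\times\W .
\]
On this set $u$ has a modulus of continuity depending only on $d$ and $r$.
\end{corollary}

\begin{lemma}\label{lem_compact}
Let $I=(-\infty,0)$ or $(-\infty,0]$. Let $u_k$ be strong solutions in domains $\W_k$ with $\cK(u_k)\le K$.
Suppose that, for each compact $I'\subset I$, the $u_k$ with $k$ large are defined and uniformly bounded on
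$I'\times\W_k$. Then a subsequence converges locally uniformly in $I\times\R^d$ to a strong solution $v$ on $I$,
in the limiting domain $\W$, with $\cK(v)\le K$.
\end{lemma}

\begin{proof}
Convergence follows from Corollary \ref{cor_small} and the Arzel\`a-Ascoli theorem, and $\cK(v)\le K$ from
Fatou's lemma. We may assume that $h_k\to h\in[0,\infty]$. If $h<\infty$, translations tending to zero reduce us
to $\W_k=\W$. At each time, $u_k\rightharpoonup v$ in $J_d$ and $u_k\otimes u_k\rightharpoonup v\otimes v$ in
$L_{d/2}$. Thus \eqref{mild} passes to the limit, by \eqref{S2} and dominated convergence. If $h=\infty$, then $v$
satisfies \eqref{weak} in $\R^d$. Take $\varphi=\dv\big(\zeta(x/R)e^{(t-\tau)\Delta}\Phi\big)$, where
$\Phi\in C_0^\infty$ is an antisymmetric matrix and $\zeta$ is a cutoff, and let $R\to\infty$. We obtain
\eqref{mild} tested against $\dv\Phi$, and such fields are dense in $J_p(\R^d)$ for $1<p<\infty$.
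\end{proof}

\subsection{The vorticity}
The vorticity $\w_{ij}=\partial_iv_j-\partial_jv_i$ of a strong solution $v$ satisfies
\begin{equation}\label{vort}
\Delta v_j=\partial_i\w_{ij},\qquad
\partial_t\w_{ij}-\Delta\w_{ij}=\partial_j(v_k\w_{ki})-\partial_i(v_k\w_{kj})\quad\text{in }\W .
\end{equation}
The next lemma is Serrin's interior bootstrap \cite{Ser}.

\begin{lemma}\label{lem_interior}
Let $v$ be a strong solution on $I\supset[t_0-r^2,t_0]$ with $\cK(v)\le K$. If $B(x_0,r)\subset\W$ and
$|\w|\le r^{-2}$ in $Q(z_0,r)$, then for all $j\ge0$,
\[
r^{j+1}|\nabla^jv|+r^{j+4}|\partial_t\nabla^j\w|\le N(d,j,K)\quad\text{on the closure of }Q(z_0,r/2).
\]
\end{lemma}

\begin{proof}
Let $r=1$. Suppose that $\w$ is bounded in $L^t_\infty C_x^\alpha$ on a cylinder, for some $\alpha\ge0$. By the
first equation in \eqref{vort} and the $L_d$ bound, so is $v$ on a smaller cylinder. The second equation then
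bounds $\w$ in $L^t_\infty C_x^{\alpha+1/2}$ on a still smaller one. Iteration bounds all spatial derivatives of
$v$, and the second equation bounds $\partial_t\nabla^j\w$.
\end{proof}

\section{A Global Energy Estimate}\label{sec_energy}

In this section we prove, in two steps, that a nonzero ancient solution keeps a definite part of its norm at the
self-similar amplitude.

\begin{theorem}\label{thm_mass}
There are $L,\delta>0$, depending only on $d$ and $K$, such that every ancient solution $v$ with $\cK(v)\le K$ and
$v(0)\neq0$ satisfies
\[
\int_{\{|v(t)|\le L/\sqrt{-t}\}}|v(t)|^d\,dx\ge\delta\quad\text{for all sufficiently negative }t .
\]
\end{theorem}

We measure a field at scale $r$ by the norm
\[
Y_r(f)=\inf\big\{r^{1-d/2}\norm{f_1}_2+r^{3/4}\norm{f_2}_q:\ f=f_1+f_2,\ f_1\in J_2,\ f_2\in J_q\big\}.
\]
It is scale invariant, in the sense that $Y_r(f)=Y_1(rf(r\,\cdot))$.

\subsection{Step 1} We show that smallness improves from one scale to the next.

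\begin{lemma}\label{lem_step}
There are $\theta\in(0,1/4)$ and $\epsilon_0,N>0$, depending only on $d$, with the following property. If $u$ is a
strong solution on $[-r^2,0]$ and $Y_r(u(-r^2))<\epsilon\le\epsilon_0$, then $Y_r(u(0))\le N\epsilon$, and
\[
Y_\rho(u(-\rho^2))<\epsilon/2\quad\text{for some }\rho\in[\theta r,2\theta r].
\]
\end{lemma}

\begin{proof}
Take $r=1$ and shift the time interval to $[0,1]$. Write $u(0)=w_0+b$ with $\norm{w_0}_2+\norm b_q<\epsilon$. Let $V$ be
the solution with data $b$ from Lemma \ref{lem_small}. Then $w=u-V\in L^t_\infty L^x_q$ solves
\begin{equation}\label{weq}
w=S(t)w_0-B(u,w)-B(w,V).
\end{equation}
We first check that $w$ has finite energy. We have $w_0\in L_2\cap L_q$, and $t^{1/8}(|u|+|V|)$ is bounded. By
\eqref{S2}, the right-hand side of \eqref{weq} is a contraction in $w$ for the norms $\sup_te^{-\mu t}\norm{w(t)}_p$,
$p=2,q$, when $\mu$ is large. Hence $w\in L^t_\infty L^x_2$, and
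\[
F:=u\otimes w+w\otimes V=w\otimes w+V\otimes w+w\otimes V
\]
belongs to $L_2((0,1)\times\W)$. So $w\in C([0,1];J_2)\cap L_2(0,1;J^1_2)$, and the energy identity for the linear Stokes
system holds (see \cite[Chapter IV]{So}). The term $u\otimes w$ drops out of it because $\dv u=0$. Thus
$\frac d{dt}\norm w_2^2+\norm{\nabla w}_2^2\le\norm V_\infty^2\norm w_2^2$, and Gronwall's inequality gives
\begin{equation}\label{energy}
\sup_t\norm{w(t)}_2^2+\int_0^1\norm{\nabla w}_2^2\,dt\le N(d)\epsilon^2 .
\end{equation}
Together with $\norm{V(1)}_q\le N\epsilon$, this proves the first assertion.

By \eqref{energy} there is a time $t=1-\rho^2$, with $\rho\in[\theta,2\theta]$, at which $w(t)\in J_2^1$ and
$\norm{\nabla w(t)}_2\le N\epsilon/\theta$. For $\tau\in(0,1)$, split
\[
u(t)=\big(w(t)-S(\tau)w(t)\big)+\big(V(t)+S(\tau)w(t)\big).
\]
By \eqref{S3}, the first part has $L_2$ norm at most $N\sqrt\tau\,\epsilon/\theta$. For the second part we use
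\[
S(\tau)w(t)=S(t+\tau)w_0-\int_0^tS(t+\tau-s)P\dv F(s)\,ds .
\]
Here $t\ge3/4$, $\norm{w\otimes w}_1\le N\epsilon^2$, and $\norm{V\otimes w}_2\le N\epsilon^2s^{-1/8}$. By \eqref{S1} and
\eqref{S2}, the second part has $L_q$ norm at most $N\epsilon+N_\tau\epsilon^2$, where $N_\tau$ depends only on $d$ and
$\tau$. Consequently,
\[
Y_\rho(u(t))\le\big(N\theta^{3/4}+N\theta^{-d/2}\sqrt\tau+N_\tau\epsilon\big)\epsilon .
\]
Choose $\theta$, then $\tau$, and then $\epsilon_0\le\epsilon_1$, so that each term in the bracket is less than $1/6$.
\end{proof}

\subsection{Step 2} We iterate the lemma.

\begin{proof}[Proof of Theorem \ref{thm_mass}]
Suppose that $Y_r(v(-r^2))<\epsilon_0$ for some $r>1$. Apply Lemma \ref{lem_step} repeatedly until the radius $\rho$ falls
in $[\theta,1]$. This takes $j\ge\log r/\log(1/\theta)$ steps. The first assertion of the lemma then gives
$Y_1(v(0))\le NY_\rho(v(0))\le N2^{-j}$. Since $v(0)\ne0$, we conclude that $Y_r(v(-r^2))\ge\epsilon_0$ for all large $r$.

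For such $r$, let $f=rv(-r^2,r\,\cdot)$. The splitting $f=P(f1_{|f|>L})+P(f1_{|f|\le L})$ gives
\[
\epsilon_0\le Y_1(f)\le L^{1-d/2}K^{d/2}+NL^{3/4}\Big(\int_{\{|f|\le L\}}|f|^d\,dx\Big)^{1/q}.
\]
It remains to fix $L$ so large that the first term on the right is at most $\epsilon_0/2$, and to scale back.
\end{proof}

\section{Type I Solutions with Zero Final Data}\label{sec_typeI}

The goal of this section is the following theorem, which we prove in three steps.

\begin{theorem}\label{thm_typeI}
Let $v$ be a strong solution on $(-\infty,0)$ with $\sup_{t<0}\sqrt{-t}\,\norm{v(t)}_\infty<\infty$. If its vorticity
$\w(t)$ tends to zero in the sense of distributions in $\W$ as $t\uparrow0$, then $v(-1)=0$.
\end{theorem}

Put $K=\cK(v)$. By Corollary \ref{cor_small}, with $r$ a small multiple of $\sqrt{-t}$, there is $M$ such that
\begin{equation}\label{typeI}
|\w(t,x)|\le M^2/|t| .
\end{equation}
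Let $I'\subset(-\infty,0)$ be a compact interval. On $I'\times\W$, the field $v$ is uniformly continuous and belongs to
$L_d$, so it tends to zero as $|x|\to\infty$. By \eqref{typeI} and Lemma \ref{lem_interior}, all $\nabla^jv$ and
$\partial_t\nabla^j\w$ are bounded for $t\in I'$ and $x$ at any fixed positive distance from $\partial\W$. By interpolation,
they are continuous there, and
\begin{equation}\label{far}
\w(t,x)\to0\quad\text{as }|x|\to\infty,\ x_d\ge1,\text{ uniformly for }t\in I' .
\end{equation}

\subsection{Step 1} We bound the solution in a half space, up to the final time.

\begin{lemma}\label{lem_barrier}
There is $\sigma>0$ such that all $\nabla^jv$ and $\partial_t\nabla^j\w$ are bounded on $[-2,0)\times\{x_d\ge\sigma\}$.
\end{lemma}

\begin{proof}
Let $\Gamma\ge1$ be a constant to be chosen, and let $t_1=-1-(1+\Gamma)^2$. By \eqref{far} there is $R\ge\Gamma+1$ such that
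$|\w|<(1+\Gamma)^{-2}$ on $[t_1,-1]\times\{x_d\ge R-\Gamma\}$. Define
\[
\ell(t,x)=\min(x_d-R,1)+\Gamma\min(\sqrt{-t},1).
\]
This function is at most $1+\Gamma$, is $1$-Lipschitz in $x$, and is nonincreasing in $t$. It is positive only where
$x_d>R-\Gamma\ge1$. Thus
\begin{equation}\label{barrier}
|\w|<\ell^{-2}\quad\text{wherever }\ell>0
\end{equation}
for $t\in[t_1,-1]$. We claim that \eqref{barrier} holds for all $t\in[t_1,0)$.

If not, then by \eqref{far} there are a first time $t_0\in(-1,0)$ and a point $x_0$ such that $\ell_0:=\ell(z_0)>0$ and
$|\w(z_0)|=\ell_0^{-2}$. In $Q(z_0,\ell_0/2)$ we have $t\ge t_1$ and $\ell\ge\ell_0/2$, and therefore
$|\w|\le(\ell_0/2)^{-2}$. Lemma \ref{lem_interior} gives $|\partial_t\w(z_0)|\le N_0\ell_0^{-4}$, with $N_0=N_0(d,K)$. On the
other hand, $|\w(\cdot,x_0)|$ reaches $\ell(\cdot,x_0)^{-2}$ from below at $t_0$, so
\[
|\partial_t\w(z_0)|\ge\partial_t(\ell^{-2})(z_0)=\frac{\Gamma}{\ell_0^3\sqrt{-t_0}} .
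\]
By \eqref{typeI}, it follows that
\[
\Gamma\le N_0\sqrt{-t_0}/\ell_0=N_0\big(|t_0|\,|\w(z_0)|\big)^{1/2}\le N_0M .
\]
Choosing $\Gamma=N_0M+1$ proves the claim.

In particular, $|\w|\le1$ on $[-5,0)\times\{x_d\ge R+1\}$. Now apply Lemma \ref{lem_interior} with $r=1$, and take $\sigma=R+2$.
\end{proof}

\subsection{Step 2} We prove a Carleman inequality. In this step and the next, a prime denotes $\partial/\partial x_d$. For a
smooth weight $\phi(t,x_d)$, put
\[
W=\phi_t+\phi'^2,\qquad G=\phi_{tt}+4\phi'\phi_t'+4\phi''\phi'^2-\phi'''' .
\]

\begin{lemma}\label{lem_carleman}
Let $\sigma>0$. Suppose that, on $[t_1,t_2]\times\{x_d\ge\sigma\}$, all $\nabla^j\w$ and $\partial_t\nabla^j\w$ are bounded and
\begin{equation}\label{ineq}
|\partial_t\w-\Delta\w|\le N(|\w|+|\nabla\w|).
\end{equation}
Let $f=\chi(x_d)e^{-\sqrt{1+|x|^2}}\w$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,\sigma]$, and $\chi=1$ on
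$[2\sigma,\infty)$. Then there are constants $\lambda\ge8$ and $N$, independent of $\phi$, with the following property. If, on the
support of $f$, the weight $\phi$ and its derivatives are bounded and
\begin{equation}\label{convex}
\phi''\ge-1,\qquad G\ge\lambda(\lambda+|\phi_t|+\phi'^2),
\end{equation}
then $g=e^\phi f$ satisfies
\begin{equation}\label{carleman}
\iint|g|^2\,dx\,dt\le N\sup_{[t_1,t_2]\times[\sigma,2\sigma]}e^{2\phi}+\mathcal B,
\qquad\mathcal B:=\int\big(W|g|^2-|\nabla g|^2\big)\,dx\,\Big|_{t_1}^{t_2}.
\end{equation}
\end{lemma}

\begin{proof}
Norms and inner products in this proof are those of $L_2((t_1,t_2)\times\R^d)$. We have
$e^\phi(\partial_tf-\Delta f)=g_1-g_2$, where
\[
g_1=g_t+2\phi'g'+\phi''g,\qquad g_2=\Delta g+Wg .
\]
Integration by parts gives
\begin{align*}
-2\langle g_t,g_2\rangle&=\iint W_t|g|^2-\mathcal B,\\
-2\langle2\phi'g'+\phi''g,g_2\rangle&=\iint\big((2\phi'W'-\phi'''')|g|^2+4\phi''|g'|^2\big).
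\end{align*}
Note that $W_t+2\phi'W'-\phi''''=G$. Expanding $\norm{g_1-g_2}^2$ and using $\phi''\ge-1$, we get
\begin{equation}\label{Z1}
Z:=\norm{g_2}^2+\iint G|g|^2\le\norm{g_1-g_2}^2+4\norm{\nabla g}^2+\mathcal B .
\end{equation}
Next, $\norm{\nabla g}^2=\iint W|g|^2-\langle g_2,g\rangle$, and
$\lambda|\langle g_2,g\rangle|\le\norm{g_2}^2+\lambda^2\norm g^2$. So \eqref{convex} implies
\begin{equation}\label{Z2}
\lambda\norm{\nabla g}^2\le Z,\qquad\lambda\iint(1+\phi'^2)|g|^2\le Z .
\end{equation}
Finally, \eqref{ineq} gives
$|\partial_tf-\Delta f|\le N_1\big(|f|+|\nabla f|+e^{-|x|}1_{\{\sigma\le x_d\le2\sigma\}}\big)$ for some $N_1$. Since
$e^\phi|\nabla f|\le|\nabla g|+|\phi'||g|$, we obtain from \eqref{Z2} that
\[
\norm{g_1-g_2}^2\le\frac{8N_1^2}{\lambda}Z+N\sup_{[t_1,t_2]\times[\sigma,2\sigma]}e^{2\phi}.
\]
Take $\lambda=16N_1^2+8$. Then \eqref{Z1} and \eqref{Z2} bound $Z/2$ by the right-hand side of \eqref{carleman}. As
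$\norm g^2\le Z/2$, the lemma follows.
\end{proof}

\subsection{Step 3} We apply Lemma \ref{lem_carleman} twice, with a large parameter $\kappa$. By \eqref{vort}, the inequality
\eqref{ineq} holds on any set where $v$ and $\nabla v$ are bounded.

\begin{proof}[Proof of Theorem \ref{thm_typeI}]
\textsl{i) Backward uniqueness.} Let $\sigma$ be as in Lemma \ref{lem_barrier}. In $\{x_d\ge\sigma\}$, the vorticity and its spatial
derivatives extend continuously to $t=0$, and $\w(0)=0$ there by assumption. On $[t_1,t_2]=[-2,0]$ take
\[
\phi=\kappa^2\gamma(t)\tanh(x_d/\kappa),\qquad\gamma(t)=e^{2\lambda t}-e^{-4\lambda}\in[0,1].
\]
This weight and its derivatives are bounded. For $x_d\ge\sigma$ and large $\kappa$, we have
\[
|\phi''|\le1,\quad|\phi''''|\le1,\quad\phi_{tt}=2\lambda\phi_t,\quad\phi'\phi_t'\ge2\lambda\phi'^2 .
\]
Hence $G\ge2\lambda\phi_t+(8\lambda-4)\phi'^2-1$. Also, $\phi_t\to+\infty$ uniformly as $\kappa\to\infty$. So \eqref{convex} holds for
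large $\kappa$.

At $t=0$ we have $g=0$, and at $t=-2$ we have $\phi=0$ and $W\ge0$. Thus $\mathcal B\le\int|\nabla f(-2)|^2\,dx$. Since
$\phi\le\kappa x_d$, \eqref{carleman} becomes
\[
\iint e^{2\phi-4\sigma\kappa}|f|^2\,dx\,dt\le N,
\]
with $N$ independent of $\kappa$. As $\kappa\to\infty$, $\phi/\kappa$ tends to $\gamma(t)x_d$. By Fatou's lemma, $f=0$ wherever
$\gamma(t)x_d>2\sigma$. Therefore $\w=0$ on $[-3/2,0]\times\{x_d\ge R_1\}$ for some $R_1$.

\textsl{ii) Unique continuation.} Consider any half space $\{x_d>c\}\subset\W$. After a translation, $c=0$, and we may take $R_1>0$. Now
let $\sigma>0$ be arbitrary and let $[t_1,t_2]=[-3/2,-1/2]$. Lemma \ref{lem_carleman} applies by the remarks preceding \eqref{far}, and
$f$ is supported in $\{\sigma\le x_d\le R_1\}$. Take
\[
\phi=\kappa\big(x_d^2-4R_1^2(t+1)^2\big).
\]
Then $\phi''>0$ and $G=32\kappa^3x_d^2-8\kappa R_1^2$, while $|\phi_t|+\phi'^2\le N\kappa^2$ on the support of $f$. So \eqref{convex} holds
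for large $\kappa$. At $t=t_1,t_2$ we have $\phi\le0$ on the support of $f$, which gives $\mathcal B\le N\kappa^2$. Thus
\[
\iint e^{2\phi}|f|^2\,dx\,dt\le Ne^{8\sigma^2\kappa}+N\kappa^2 .
\]
Letting $\kappa\to\infty$, we find that $f=0$ wherever $x_d^2-4R_1^2(t+1)^2>4\sigma^2$. In particular, $\w(-1,x)=0$ for $x_d>2\sigma$.

Since $\sigma$ and the half space were arbitrary, $\w(-1)=0$ in $\W$. So $v(-1)$ is a gradient, and $v(-1)=Pv(-1)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We begin with the usual rescaling at a near maximum. The only addition is that the limit does not see the part of the solution which has
bounded amplitude.

\begin{lemma}\label{lem_zoom}
Let $u_k$ be strong solutions on $[0,1]$ with $\cK(u_k)\le K$ and $\norm{u_k(1)}_\infty\to\infty$. Suppose that, for some $L,K_1\ge0$,
\[
\int_{\{|u_k(t)|>L\}}|u_k(t)|^d\,dx\le K_1^d\quad\text{for all }k\text{ and }t\in[0,1].
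\]
Then there is a nonzero ancient solution $v$, possibly in another domain of our class, with $\cK(v)\le K_1$.
\end{lemma}

\begin{proof}
Choose $(t_k,x_k)$ so that $M_k=|u_k(t_k,x_k)|$ satisfies $\sqrt{t_k}M_k\ge\frac12\sup_t\sqrt t\,\norm{u_k(t)}_\infty$. Then
$M_k\to\infty$ and $t_kM_k^2\to\infty$. The solutions
\[
v_k(t,x)=M_k^{-1}u_k(t_k+M_k^{-2}t,x_k+M_k^{-1}x),\qquad-t_kM_k^2/2\le t\le0,
\]
satisfy $|v_k|\le3$ and $|v_k(0,0)|=1$. By Lemma \ref{lem_compact}, a subsequence converges to an ancient solution $v$ with $|v(0,0)|=1$.
At each point where $v\ne0$, we have $|v_k|>L/M_k$ for large $k$. Fatou's lemma therefore gives $\norm{v(t)}_d\le K_1$.
\end{proof}

\begin{prop}\label{prop_liouville}
Every ancient solution is identically zero.
\end{prop}

\begin{proof}
Suppose not. Let $K_*$ be the infimum of $\cK(v)$ over all nonzero ancient solutions in all our domains. Let $L$ and $\delta$ be given by
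Theorem \ref{thm_mass} for $K=K_*+1$. Choose a nonzero ancient solution $v$ with $\cK(v)\le K$ and $\cK(v)^d<K_*^d+\delta$. After a
translation in time, we may assume that $v(0)\ne0$. By Theorem \ref{thm_mass}, for all sufficiently negative $t$,
\begin{equation}\label{less}
\int_{\{|v(t)|>L/\sqrt{-t}\}}|v(t)|^d\,dx\le K_1^d:=\cK(v)^d-\delta<K_*^d .
\end{equation}

We claim that
\begin{equation}\label{claim}
\sup_{t<0}\sqrt{-t}\,\norm{v(t)}_\infty<\infty .
\end{equation}
Otherwise, since $v$ is bounded, there are $r_k\to\infty$ with $r_k\norm{v(-r_k^2)}_\infty\to\infty$. By \eqref{less}, the solutions
$u_k(t,x)=r_kv(r_k^2(t-2),r_kx)$, $0\le t\le1$, satisfy the hypotheses of Lemma \ref{lem_zoom} for large $k$. The lemma produces a nonzero
ancient solution of norm at most $K_1<K_*$, which is impossible. This proves \eqref{claim}.

Next we zoom out. If $k\norm{v(-k^2)}_\infty\le\eta$, then $k\norm{v(0)}_\infty\le1$ by Corollary \ref{cor_small}. Hence, for each large
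integer $k$, there is $x_k$ with $k|v(-k^2,x_k)|>\eta$. Put $v_k(t,x)=kv(k^2t,x_k+kx)$. By \eqref{claim} and Lemma \ref{lem_compact}, a
subsequence converges to a strong solution $U$ on $(-\infty,0)$. It satisfies \eqref{claim}, and $|U(-1,0)|\ge\eta$.

For any $\epsilon>0$, write $v(0)=f_1+f_2$ with $f_1\in L_1$ and $\norm{f_2}_d\le\epsilon$. For every $R>0$,
\[
\int_{B(0,R)}|v_k(0)|\,dx\le k^{1-d}\norm{f_1}_1+NR^{d-1}\epsilon .
\]
So $v_k(0)\to0$ locally in $L_1$. Let $\varphi(x)$ be a divergence-free test field with compact support in the domain of $U$. By \eqref{weak},
$|\langle v_k(t)-v_k(0),\varphi\rangle|\le N(\varphi,K)|t|$ for large $k$, and hence $|\langle U(t),\varphi\rangle|\le N(\varphi,K)|t|$.
Taking $\varphi=e_i\partial_j\psi-e_j\partial_i\psi$ with scalar test functions $\psi$, we see that the vorticity of $U$ tends to zero in the
sense of distributions as $t\uparrow0$. Theorem \ref{thm_typeI} now gives $U(-1)=0$, a contradiction.
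\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\textsl{Step 1.} By Proposition \ref{prop_liouville} and Lemma \ref{lem_zoom} with $L=0$ and $K_1=K$, there is $N=N(d,K)$ such that
$\norm{u(1)}_\infty\le N$ for every strong solution $u$ on $[0,1]$ with $\cK(u)\le K$. By scaling, every strong solution on $[s,t]$ with
$\cK(u)\le K$ satisfies
\begin{equation}\label{apriori}
\norm{u(t)}_\infty\le N(t-s)^{-1/2}.
\end{equation}

\textsl{Step 2.} Let $u$ be as in the theorem. By weak continuity, $\norm{u(t)}_d\le K$ for every $t\in[0,T)$. In particular,
$a\in J_2\cap L_d$. By Proposition \ref{prop_local}, $u=\tilde u$ for $t<\min(T,T_*)$. Letting $s\downarrow0$ in \eqref{apriori}, we obtain
\eqref{decay} for these $t$. If $T_*$ were finite and at most $T$, then $\tilde u$ would stay bounded as $t\uparrow T_*$, contrary to
Proposition \ref{prop_local}. Thus $u=\tilde u$ on $(0,T)$. So $u$ is regular up to the boundary, and \eqref{decay} holds for all $t\in(0,T)$.

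\textsl{Step 3.} Fix $T'\in(0,T)$. By Proposition \ref{prop_local}, $u\in L_{d+2}((0,T')\times\W)$. By the H\"older and Sobolev inequalities,
$\norm u_4^2\le\norm u_d\norm u_{2d/(d-2)}\le NK\norm{\nabla u}_2$. Hence \eqref{decay} and the energy inequality give
\[
\int_{T'}^T\int_\W|u|^{d+2}\,dx\,dt\le N\sup_{T'\le t<T}\norm{u(t)}_\infty^{d-2}\int_0^T\norm{\nabla u}_2^2\,dt<\infty,
\]
whether or not $T$ is finite. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. Albritton and T. Barker, \emph{On local Type I singularities of the Navier-Stokes equations and Liouville theorems},
J. Math. Fluid Mech. \textbf{21} (2019), Art. 43.

\bibitem{BS} T. Barker and G. Seregin, \emph{A necessary condition of possible blowup for the Navier-Stokes system in half-space},
arXiv:1508.05313.

\bibitem{BM} W. Borchers and T. Miyakawa, \emph{$L^2$ decay for the Navier-Stokes flow in halfspaces}, Math. Ann. \textbf{282} (1988), 139--155.

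\bibitem{Ca} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$},
Trans. Amer. Math. Soc. \textbf{318} (1990), 179--200.

\bibitem{DD} H. Dong and D. Du, \emph{The Navier-Stokes equations in the critical Lebesgue space}, Comm. Math. Phys. \textbf{292} (2009), 811--827.

\bibitem{DW} H. Dong and K. Wang, \emph{Interior and boundary regularity for the Navier-Stokes equations in the critical Lebesgue spaces},
arXiv:1809.06712.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions},
J. Eur. Math. Soc. \textbf{10} (2008), 883--907.

\bibitem{ESS} L. Escauriaza, G. Seregin, and V. \v{S}ver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness},
Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem{ESS2} L. Escauriaza, G. Seregin, and V. \v{S}ver\'ak, \emph{Backward uniqueness for parabolic equations},
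Arch. Ration. Mech. Anal. \textbf{169} (2003), 147--157.

\bibitem{GKP} I. Gallagher, G. S. Koch, and F. Planchon, \emph{A profile decomposition approach to the $L^\infty_t(L^3_x)$ Navier-Stokes regularity
criterion}, Math. Ann. \textbf{355} (2013), 1527--1559.

\bibitem{Gi} Y. Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system},
J. Differential Equations \textbf{62} (1986), 186--212.

\bibitem{Ka} T. Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions},
Math. Z. \textbf{187} (1984), 471--480.

\bibitem{KK} C. E. Kenig and G. S. Koch, \emph{An alternative approach to regularity for the Navier-Stokes equations in critical spaces},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 159--187.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, and V. \v{S}ver\'ak, \emph{Liouville theorems for the Navier-Stokes equations and applications},
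Acta Math. \textbf{203} (2009), 83--105.

\bibitem{Ko} H. Kozono, \emph{Global $L^n$-solution and its decay property for the Navier-Stokes equations in half-space $\R^n_+$},
J. Differential Equations \textbf{79} (1989), 79--88.

\bibitem{KS} H. Kozono and H. Sohr, \emph{Remark on uniqueness of weak solutions to the Navier-Stokes equations}, Analysis \textbf{16} (1996), 255--271.

\bibitem{Pa} S. Palasek, \emph{A minimum critical blowup rate for the high-dimensional Navier-Stokes equations}, arXiv:2111.08991.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type
theorems. Part II: Parabolic equations}, Indiana Univ. Math. J. \textbf{56} (2007), 879--908.

\bibitem{SaS} J.-C. Saut and B. Scheurer, \emph{Unique continuation for some evolution equations}, J. Differential Equations \textbf{66} (1987), 118--139.

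\bibitem{Se} G. Seregin, \emph{On smoothness of $L_{3,\infty}$-solutions to the Navier-Stokes equations up to boundary},
Math. Ann. \textbf{332} (2005), 219--238.

\bibitem{SS} G. Seregin and V. \v{S}ver\'ak, \emph{Rescalings at possible singularities of Navier-Stokes equations in half space}, arXiv:1302.0141.

\bibitem{Ser} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations},
Arch. Rational Mech. Anal. \textbf{9} (1962), 187--195.

\bibitem{So} H. Sohr, \emph{The Navier-Stokes equations. An elementary functional analytic approach}, Birkh\"auser, Basel, 2001.

\bibitem{Tao} T. Tao, \emph{Quantitative bounds for critically bounded solutions to the Navier-Stokes equations}, arXiv:1908.04958.

\bibitem{Uk} S. Ukai, \emph{A solution formula for the Stokes equation in $\R^n_+$}, Comm. Pure Appl. Math. \textbf{40} (1987), 611--621.

\bibitem{vW} W. von Wahl, \emph{The equations of Navier-Stokes and abstract parabolic equations}, Vieweg, Braunschweig, 1985.

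\end{thebibliography}
\end{document}
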